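# Zone-based reachability in pushdown timed automata with subsumption only and a timed stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushdown timed automata (PDTA) combine real-valued clocks with an unbounded stack. Akshay, Gastin and Prakash gave a zone-based reachability algorithm for them, with four restrictions. It compares calling contexts up to equivalence, because subsumption is unsound there. It needs a strongly finite simulation. It is proved correct only for targets with an empty stack. It handles ages on the stack only through an exponential translation.

In this paper we remove all four restrictions. Our inductive rules prune by subsumption everywhere, accept any finite simulation, and handle ages with no additional states or clocks. They store each well-nested path as one zone over its entry and exit timestamps. For diagonal-free automata with $n$ clocks, we show that the coarsest sound subsumption between such zones, given the LU-bounds and a zone of entry valuations, is decidable in $O(n^3\log n)$ operations. We also show that this test is at least as hard as detecting a negative triangle.

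**Keywords.** Timed automata, pushdown automata, zones, subsumption, timed stack.

## 1 Introduction

Reachability in timed automata [5] is solved in practice by exploring zones, and dropping a zone when an earlier one subsumes it (see the survey [9]). For diagonal-free automata this pruning is well understood. Herbreteau, Srivathsan and Walukiewicz [17] proved that the LU-subsumption of [6] is the coarsest one that can be derived from the bounds in the guards, and that it can be tested in quadratic time.

Recursive timed systems also need a stack, which leads to pushdown timed automata [8]. Reachability remains decidable, and is EXPTIME-complete, when stack entries have ages that are tested at pops [1]. The only zone-based algorithm for PDTA that we know of is due to Akshay, Gastin and Prakash [4]. It maintains *roots*, the zones reached by a push, and explores well-nested runs from each root. Their main theorem gives termination, soundness and completeness for reachability with an empty stack. It assumes an untimed stack and a strongly finite simulation, and it drops a root only if an *equivalent* root exists. They show that subsumption in place of equivalence is unsound, and leave targets with a nonempty stack to future work. They also ask whether one can avoid the translation of [11] that removes ages, which uses linearly many clocks and exponentially many states.

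We ask whether PDTA with ages admit the same picture as timed automata: an exploration pruned by subsumption alone, with a polynomial test for the best subsumption. We obtain it in three steps.

- First, we store the exact relation between the entry and exit timestamps of a path. This gives inductive rules in which roots are pruned by *any finite simulation*, or enlarged by *any extrapolation*. The rules terminate and are sound and complete, with ages and diagonal guards, and for targets with empty or arbitrary stack (Theorem 5).
- Next, we study when one path can replace another under every stack and before every continuation with given LU-bounds. We prove that stacks with one entry and continuations with at most one transition suffice to decide this (Lemmas 9 and 10).
- Finally, we turn this into a test that uses $O(n^3\log n)$ operations (Theorem 12).

One instance of our rules runs in time $|\mathcal A|^{O(1)}(nM)^{O(n)}$, where $M$ is the largest constant. In comparison, the tree-automata algorithm of [3] requires closed guards and has a bound of $(M|\Delta|)^{3n+3}$, where $\Delta$ is the set of transitions. On a family taken from [4], our rules store at most four paths, while those of [4] create exponentially many roots for every simulation. Our results are theoretical, and we report no implementation.

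Several ingredients are known. Relational procedure summaries go back to Sharir and Pnueli [18]. Difference constraints for the relation of a timed path appear in [13, 14], and exact inclusion of such relations is tested in [10]. Region-level or logical summaries for timed stacks are used in [1, 2, 3, 12, 19]. Section 4.2 uses time automorphisms and gaps as in [11]. The cycle shortening in Lemma 10 is inspired by the two-clock criterion of [17], which treats one entry valuation and no stack.

Section 2 fixes notation and Section 3 introduces summaries. Section 4 gives the rules and proves them correct. Section 5 develops the subsumption test, Section 6 contains the complexity results, and Section 7 concludes.

## 2 Preliminaries

### 2.1 Pushdown timed automata with ages

Let $X$ be a set of $n$ clocks, and let $z\notin X$ name the age of the topmost stack entry. A *guard* is a conjunction of atoms $x\sim c$ and *diagonal* atoms $x-y\sim c$, with $c\in\mathbb N$ and ${\sim}\in\{<,\le,\ge,>\}$.

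A PDTA is a tuple $\mathcal A=(Q,X,q_0,\Gamma,\Delta)$. Its transitions have the form $e=(q,g,\mathrm{op},R,q')$, where $R\subseteq X$ and $\mathrm{op}$ is $\mathrm{nop}$, $\mathrm{push}_\gamma$ or $\mathrm{pop}_\gamma$ with $\gamma\in\Gamma$. The guard $g$ is over $X\cup\{z\}$ for a pop, and over $X$ otherwise. The model of [4] is the case where $z$ never occurs. We let $M$ bound all constants, and assume $n,M\ge2$ in asymptotic bounds.

A configuration $(q,v,\chi)$ consists of a state, a valuation $v\colon X\to\mathbb R_{\ge0}$ and a stack $\chi$ of pairs (symbol, age). The initial configuration is $(q_0,v_0,\varepsilon)$, where $v_0$ is zero everywhere. A delay increases all clocks and ages by the same amount. A transition checks its guard, replaces $v$ by the valuation $[R]v$ in which the clocks of $R$ are $0$, and performs its stack operation. Pushed entries have age $0$.

A *path* is a sequence of consecutive transitions. A run along a path alternates delays and transitions, and begins and ends with a delay. The path is *feasible* from a configuration if such a run starts there. *Well-nested* paths are generated by
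$$\pi::=\varepsilon\ \mid\ \pi e\ \ (e\text{ a nop})\ \mid\ \pi e\pi' e'\ \ (e\text{ a }\mathrm{push}_\gamma,\ e'\text{ a }\mathrm{pop}_\gamma).$$
Suppose $\pi$ is well-nested, possibly followed by a push. Then its runs do not depend on the initial stack, and we write $\mathrm{post}_\pi(W)$ for the set of valuations they reach from a set $W$.

We also use *stamps*. Let $X_0=X\cup\{0\}$. At absolute time $p_0$, clock $x$ has stamp $p_x=p_0-v(x)$, and a stack entry has stamp $p_0$ minus its age. A run along a fixed path is given by nondecreasing firing times and an end time. Each atom on the path compares a difference of two *terms* with an integer in $[-M,M]$. A term is a firing time, or the initial stamp of a clock or of a stack entry. Which terms are compared depends only on the path.

### 2.2 Zones and simulations

A *zone* is the set of valuations satisfying a guard over $X$. We put $Z_0=\{v_0+\delta\mid\delta\ge0\}$.

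A *simulation* is a family of preorders $\preceq_q$ on valuations such that $v\preceq_q v'$ implies:

- $v+\delta\preceq_q v'+\delta$ for all $\delta\ge0$;
- for each transition $(q,g,\mathrm{op},R,q')$ and each value of $z$, if $v\models g$ then $v'\models g$ and $[R]v\preceq_{q'}[R]v'$.

Equality is always a simulation. We write ${\downarrow}Z$ for the downward closure of $Z$ at the relevant state, and $Z\preceq Z'$ for $Z\subseteq{\downarrow}Z'$. Replaying a run with the same delays gives
$$\mathrm{post}_\pi({\downarrow}Z)\subseteq{\downarrow}\mathrm{post}_\pi(Z).\tag{1}$$
A simulation is *finite* if every infinite sequence of zones at one state contains $Z_j\preceq Z_i$ with $i<j$. It is *strongly finite* if mutual subsumption of zones has finite index.

*LU-bounds* are maps $L,U\colon X\cup\{z\}\to\{-\infty,0,1,\dots,M\}$. An *LU-guard* is a diagonal-free guard whose upper bounds on $x$ have constants at most $U_x$ and whose lower bounds on $x$ have constants at most $L_x$. If all guards of $\mathcal A$ are LU-guards, the following is a finite simulation [6, 17]: $v\preceq_{LU}v'$ if for each $x\in X$,
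$$v'(x)=v(x),\quad\text{or}\quad L_x<v'(x)<v(x),\quad\text{or}\quad U_x<v(x)<v'(x).\tag{2}$$

### 2.3 Difference constraints

A *bound* is $\infty$ or a pair $(\lhd,c)$ with ${\lhd}\in\{<,\le\}$. Its *kind* is $<$, $\le$ or $\infty$. Bounds are ordered by $(<,c)<(\le,c)<(<,c')<\infty$ for $c<c'$. A sum of bounds adds the constants, and is strict if some summand is. We abbreviate $(\le,c)$ to $c$.

A constraint $p_j-p_i\lhd c$ is viewed as an edge $i\to j$ of weight $(\lhd,c)$. We use three standard facts.

- **(F1)** A finite system is unsatisfiable iff it has a *negative* simple cycle, that is, one of weight less than $(\le,0)$.
- **(F2)** A satisfiable system has a *canonical matrix* $D$ of shortest-path weights, computable in cubic time. Projections are given by submatrices. Some solution violates a bound $\theta$ on $p_j-p_i$ iff $\theta<D(i,j)$.
- **(F3)** Variables with fixed values can be merged into one vertex $o$, after shifting the weights of their edges. A simple cycle visits $o$ at most once, so its weight depends on at most two fixed values.

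## 3 Summaries and the problem with subsumption

**Example 1** (after [4, Figure 3]). The PDTA $\mathcal A_k$, for $k\ge1$, has clocks $x,y$, one stack symbol, and four transitions:
$$e_1\colon q_0\xrightarrow{x\ge1,\ \{x\}}q_1,\quad e_2\colon q_1\xrightarrow{y\le k,\ \mathrm{push}}q_0,\quad e_3\colon q_0\xrightarrow{\mathrm{pop}}q_2,\quad e_4\colon q_2\xrightarrow{\mathrm{pop}}q_3 .$$
After $j$ pushes, $1\le j\le k$, the zone is $Z_j=(j\le y-x\le k)$. Since $y$ has no lower bounds, $Z_j\preceq_{LU}Z_0$.

Take $k=1$. The path $e_1e_2e_3$ is feasible from $Z_0$ but not from $Z_1$. An algorithm that reuses for $Z_1$ the zones computed from $Z_0$ therefore wrongly finds $q_3$ reachable.

The zone at the end of a path forgets which entry valuations can follow the path. It also forgets the duration, which is needed for ages. We keep both.

**Definition 2.** The *summary* $D_\pi$ of a well-nested path $\pi$ is the set of pairs $(s,t)\in\mathbb R^{X_0}\times\mathbb R^{X_0}$ such that some run along $\pi$ starts with stamps $s$ and ends with stamps $t$.

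**Lemma 3.** Summaries are defined by difference constraints with integer constants. Given $D_\pi$, $D_{\pi'}$ and a zone $Z$, one can compute $D_{\pi e}$, $D_{\pi e\pi'e'}$, $\mathrm{post}_\pi(Z)$ and $\mathrm{post}_{\pi e}(Z)$, whenever they are defined, in $O(n^3)$ operations.

*Proof.* The summary $D_\varepsilon$ is given by $t_x=s_x\le s_0\le t_0$ for $x\in X$. For $\pi e\pi'e'$, take vectors $s,p,p',r,t$ with the following constraints.

- $(s,p)\in D_\pi$, and $p$ satisfies the guard of $e$.
- $p'$ equals $p$, except that $p'_x=p_0$ if $e$ resets $x$.
- $(p',r)\in D_{\pi'}$, and $r$ satisfies the guard of $e'$ when $z$ has stamp $p_0$.
- $t_0\ge r_0$, and $t_x$ is $r_0$ if $e'$ resets $x$ and $r_x$ otherwise.

These are difference constraints on $O(n)$ variables, and we project onto $(s,t)$ by (F2). The case $\pi e$ is the same without the call. For $\mathrm{post}$, we constrain the entry valuation by $Z$, apply $e$ and a delay if $e$ is present, and project onto the final stamps. ∎

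There are infinitely many summaries, so we must say when one can be dropped.

**Definition 4.** Let $\pi$ be a well-nested path from $q$ to $q'$, and $P$ a set of such paths. We say that $P$ *covers $\pi$ on $W$* if the following holds for every configuration $\kappa=(q,v,\chi)$ with $v\in W$ and every path $\sigma$ from $q'$:

> if $\pi\sigma$ is feasible from $\kappa$, then so is $\pi'\sigma$ for some $\pi'\in P$.

A *pruning test* receives a zone $Z$, a path $\pi$ and a finite set $P$ as above, and decides whether to discard $\pi$. It is *sound* if it discards $\pi$ only when $P$ covers $\pi$ on ${\downarrow}Z$. It is *finite* if, for some equivalence of finite index on paths, it discards $\pi$ whenever $P$ contains a path equivalent to $\pi$.

## 4 Reachability using inductive rules

### 4.1 Rules for PDTA

Fix a simulation $\preceq$, a pruning test, and a map $\mathsf{ext}$ from zones to zones with $Z\subseteq\mathsf{ext}(Z)$. The map $\mathsf{ext}$ may be the identity, and it need not be a sound extrapolation.

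We compute a set $\mathfrak S$ of roots $r=(q,Z)$ and, for each root, a set $S_r$ of well-nested paths from $q$. We write $S_r(q')$ for the paths of $S_r$ that end in $q'$. To *offer* a path ending in $q'$ to $r$ means to add it to $S_r$, unless the test discards it with zone $Z$ and $P=S_r(q')$. All our tests depend only on summaries, so a path is stored as its last state and its summary.

**Table 1.** Inductive rules. The last three assume $r=(q,Z)\in\mathfrak S$ and $\pi\in S_r$. All concatenations must be paths.

| Rule | Further premises | Conclusion |
|---|---|---|
| Start | none | Create the root $r_0=(q_0,Z_0)$ with path set $\{\varepsilon\}$. |
| Internal | $e$ is a nop; $\mathrm{post}_{\pi e}(Z)\ne\emptyset$ | Offer $\pi e$ to $r$. |
| Push | $e$ is a push into $q''$; $Z''=\mathrm{post}_{\pi e}(Z)\neq\emptyset$ | Create the root $(q'',\mathsf{ext}(Z''))$ with path set $\{\varepsilon\}$, unless $Z''\preceq Z'$ for some $(q'',Z')\in\mathfrak S$. |
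| Pop | $e$ is a $\mathrm{push}_\gamma$ into $q''$; $r'=(q'',Z')\in\mathfrak S$; $\mathrm{post}_{\pi e}(Z)\preceq Z'$; $\pi'\in S_{r'}$; $e'$ is a $\mathrm{pop}_\gamma$; $\mathrm{post}_{\pi e\pi'e'}(Z)\ne\emptyset$ | Offer $\pi e\pi'e'$ to $r$. |

The layout of the rules follows [4], with subsumption in the two places where [4] needs equivalence. The algorithm applies each rule instance once, in any order, until none is left.

**Theorem 5.** Let $\mathcal A$ be a PDTA with ages. Suppose that the pruning test is sound and finite, and that $\preceq$ is finite or $\mathsf{ext}$ has finite range. Then:

1. *(Finiteness)* The algorithm terminates.
2. *(Completeness)* For every root $r=(q,Z)$, the final set $S_r(q')$ covers on ${\downarrow}Z$ every well-nested path from $q$ to $q'$.
3. *(Soundness)* Every path in $S_{(q,Z)}$ is well-nested and feasible from some valuation in $Z$.
4. *(Reachability)* A state $q'$ is reachable with an empty stack iff $S_{r_0}(q')\ne\emptyset$. If $\mathsf{ext}$ is the identity, then $q'$ is reachable with some stack iff $S_r(q')\neq\emptyset$ for some root $r$.

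A sound and finite test exists for every PDTA, by Corollary 7 below.

*Proof.* **1.** Let $Z''_1,Z''_2,\dots$ be the zones that cause Push to create roots at a given state. For $i<j$ we have $Z''_j\not\preceq\mathsf{ext}(Z''_i)$. Hence $Z''_j\not\preceq Z''_i$ and $\mathsf{ext}(Z''_j)\ne\mathsf{ext}(Z''_i)$. Under either hypothesis the sequence is finite. Each $S_r(q')$ is finite because the test is. So there are finitely many rule instances.

**2.** We first record two observations. Let $r=(q,Z)$ be a root and $\kappa=(q,v,\chi)$ with $v\in{\downarrow}Z$.

- **(O1)** Suppose $\pi$ was offered to $r$ and $\pi\sigma$ is feasible from $\kappa$. Then $\pi'\sigma$ is feasible from $\kappa$ for some $\pi'\in S_r$ with the same last state as $\pi$. Indeed, either $\pi$ was stored, or it was covered by stored paths.
- **(O2)** Suppose $\pi\in S_r$, $e$ is a push, and a run along $\pi e$ leads from $\kappa$ to $(q'',v'',\chi'')$. Then some root $(q'',Z')$ satisfies $\mathrm{post}_{\pi e}(Z)\preceq Z'$ and $v''\in{\downarrow}Z'$. Indeed, $v''\in{\downarrow}\mathrm{post}_{\pi e}(Z)$ by (1). So Push was applied, and it found or created such a root.

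We now use induction on the length of $\pi$, for all roots at once. Let $\pi\sigma$ be feasible from $\kappa$. If $\pi=\varepsilon$, then $\pi\in S_r$.

*Case $\pi=\pi_1e$.* The induction hypothesis, with continuation $e\sigma$, gives $\pi_1'\in S_r$ such that $\pi'_1e\sigma$ is feasible from $\kappa$. By (1), $\mathrm{post}_{\pi_1'e}(Z)\neq\emptyset$. So Internal offered $\pi_1'e$ to $r$, and (O1) concludes.

*Case $\pi=\pi_1e\pi_2e'$.* In the same way we get $\pi_1'\in S_r$ and a run along $\pi_1'e\pi_2e'\sigma$ from $\kappa$. Let $\kappa''$ be its configuration just after $e$, and let $r'$ be the root given by (O2). Apply the induction hypothesis to $r'$, $\pi_2$, $\kappa''$ and the continuation $e'\sigma$. We get $\pi_2'\in S_{r'}$ such that $\pi_2'e'\sigma$ is feasible from $\kappa''$. Thus $\pi_1'e\pi_2'e'\sigma$ is feasible from $\kappa$. By (1), all premises of Pop hold. So $\pi_1'e\pi_2'e'$ was offered to $r$, and (O1) concludes.

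**3.** The rules build only well-nested paths and check their feasibility from $Z$. The check is exact by Lemma 3.

**4.** The first statement follows from item 3 and from item 2 with $\sigma=\varepsilon$.

Now let $\mathsf{ext}$ be the identity. By induction on the creation of roots, every valuation of a root $(q,Z)$ is reachable at $q$ with some stack. By item 3, the last state of every stored path is reachable.

Conversely, a run from the initial configuration to $q'$ follows a path $\pi_0e_1\pi_1\cdots e_m\pi_m$, where the $\pi_i$ are well-nested and the $e_i$ are pushes. We show by induction on $m$ that some stored path ends in $q'$ whenever such a path is feasible from $(q,v,\chi)$, with $v\in{\downarrow}Z$ for a root $(q,Z)$. By item 2 we may replace $\pi_0$ by a stored path. If $m=0$ we are done. Otherwise (O2) applies to the configuration after $e_1$, and we use the induction hypothesis. ∎

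For other maps $\mathsf{ext}$, reachability with an arbitrary stack reduces to the first statement of item 4: add a state, entered from the target, that pops every symbol.

### 4.2 A pruning test for all PDTA

Let $d=2n+2$. Sort the coordinates of a vector $p\in\mathbb R^d$ and cut the list at each gap larger than $M$. The resulting sets of indices are the *clusters* of $p$. Write $p\approx p'$ if both vectors have the same clusters in the same order, and $\lfloor p_i-p_j\rfloor=\lfloor p'_i-p'_j\rfloor$ for all $i,j$ in a common cluster.

Equivalent vectors satisfy the same atoms $p_i-p_j\sim c$ with $|c|\le M$. Each class is defined by difference constraints. A class is determined by a sorting permutation, the integer part of each gap (or the fact that the gap exceeds $M$), and the ordering of the fractional parts of the distances to the cluster minima. So the number of classes is at most
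$$K=d^{2d}(M+2)^{d-1}.$$

A *time automorphism* is an increasing bijection $h$ of $\mathbb R$ with $h(u+1)=h(u)+1$. It preserves comparisons of differences with integers, so it maps runs to runs and $h(p)\approx p$. If $p\approx p'$ and $C$ is a cluster, then some time automorphism maps $p_i$ to $p'_i$ for all $i\in C$. Indeed, $p_i+m\mapsto p'_i+m$, for $m\in\mathbb Z$, is well defined and increasing, and we interpolate linearly.

**Lemma 6 (Exchange).** Let $p=(s,t)\in D_\pi$ and $p'=(s',t')\in D_{\pi'}$ with $p\approx p'$. Let $\chi$ be a stack with stamps at most $s_0$, and $\sigma$ any sequence of transitions with constants at most $M$. If $\sigma$ is feasible from the stamps $t$ with stack $\chi$, then $\pi'\sigma$ is feasible from the stamps $s$ with stack $\chi$.

*Proof.* Let $C$ be the cluster of $s_0$. After applying a time automorphism to the run along $\pi'$, we may assume that $p$ and $p'$ agree on $C$.

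In this run, replace the entry stamps $s'$ by $s$, and keep the firing times and the end time. Atoms between two entry stamps keep their truth value because $p\approx p'$. An entry stamp that changes lies in a cluster before $C$. It is therefore more than $M$ below every firing time, both before and after the change. So we obtain a run along $\pi'$ from $s$ to some $t''$.

We claim that $t''$ agrees with $t$ on clusters up to $C$, and with $t'$ on later clusters. If $\pi'$ does not reset $x$, then $t'_x=s'_x$. Hence $t_x=s_x=t''_x$, and the cluster is at most $C$. Every other coordinate has $t''_i=t'_i\ge s_0$. It lies in a later cluster, or in $C$, where $t'_i=t_i$. This proves the claim.

If $t_0$ lies in $C$, then $t''=t$ and we are done. Otherwise let $C^*$ be the cluster of $t_0$, which is the last cluster. Let $h$ be a time automorphism that maps $p$ to $p'$ on $C^*$. Take a run along $\sigma$ from $t$, start it from $t''$ instead, and apply $h$ to its firing times. These times are then at least $t''_0$. The terms of $\sigma$ fall into three groups.

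- Stack stamps, and exit stamps in clusters up to $C$. These are unchanged.
- Exit stamps in clusters strictly between $C$ and $C^*$. These move from $t$ to $t'$.
- Exit stamps in $C^*$, and firing times. These are moved by $h$.

Atoms inside one group keep their truth value. A term in a later group exceeds a term in an earlier group by more than $M$, before and after the change. So all guards of $\sigma$ still hold. ∎

The *profile* of $\pi$ is the set of $\approx$-classes that meet $D_\pi$. The *profile test* discards $\pi$ if its profile is contained in the union of the profiles of the paths in $P$. Lemma 6 and the bound $K$ give the following.

**Corollary 7.** The profile test is sound and finite for every PDTA.

## 5 Algorithm for the coarsest subsumption

The profile test enumerates classes, which is what zones are meant to avoid. We now give a test that works directly on the matrices. Fix LU-bounds. An *LU-continuation* is any sequence of transitions with LU-guards, not necessarily from $\mathcal A$, whose states we ignore.

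**Definition 8.** Let $\pi,\pi'$ be well-nested paths with the same endpoints. We write $\pi\sqsubseteq_W\pi'$ if, for every configuration with valuation in $W$ and every LU-continuation $\sigma$, feasibility of $\pi\sigma$ implies feasibility of $\pi'\sigma$.

If $\pi\not\sqsubseteq_W\pi'$, we can attach a distinguishing $\sigma$ to the automaton without exceeding the bounds, and then $\{\pi'\}$ does not cover $\pi$ on $W$. In this sense $\sqsubseteq_W$ is the coarsest sound comparison of two paths that knows only $W$ and the bounds. The difficulty is that it quantifies over stacks and continuations of unbounded size.

### 5.1 One probe suffices

Fix a configuration $\kappa$ with stamps $s$. Treat each entry of its stack as an additional clock, with bounds $L_z,U_z$, that well-nested paths neither test nor reset. An *exit* of $\pi$ is the vector $t$ of stamps, including these clocks, at the end of a run along $\pi$ from $\kappa$.

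Put $L_0=0$. A *probe* is a tuple $(x,y,\lhd,c)$, where $x$ is a clock with $U_x$ finite, $y$ is a clock or $0$ with $L_y$ finite, and $c\in\mathbb Z$. An exit $t$ *passes* the probe if
$$t_0-t_x\le U_x,\qquad t_0-t_x\le c+L_y,\qquad t_y-t_x\lhd c.\tag{3}$$

**Lemma 9.** Suppose that the stack has exactly one entry and that some exit passes a given probe. Then there is a single transition with an LU-guard that is feasible from an exit iff the exit passes the probe.

*Proof.* The transition pops the entry, so its guard may use $z$. Let $c_1=\min(U_x,c+L_y)$. Since some exit passes, $c_1\ge0$.

If $y=0$, take the guard $x\lhd c$ when $c\le U_x$, and $x\le U_x$ otherwise.

If $y\ne0$, take the guard $x\le c_1\wedge(c_1-c)\lhd y$. Note that $c_1-c\le L_y$. If $c_1-c<0$, the second atom is always true and we omit it. The guard holds after some delay iff $t_0\le t_x+c_1$ and the second atom holds at time $t_x+c_1$. This is exactly (3). ∎

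**Lemma 10 (One probe).** Let $\sigma$ be an LU-continuation. Suppose that $\pi\sigma$ and $\pi'$ are feasible from $\kappa$, and that $\pi'\sigma$ is not. Then some exit of $\pi$ passes a probe $(x,y,\lhd,c)$ such that no exit $t'$ of $\pi'$ satisfies $t'_y-t'_x\lhd c$. Moreover, $x$ and $y$ are not both stack entries.

*Proof.* Fix an exit $t$ of $\pi$ and firing times $f_1\le f_2\le\cdots$ of a run along $\sigma$ from $t$.

The stack symbols popped by $\sigma$ are the same after $\pi'$ as after $\pi$. So feasibility of $\pi'\sigma$ is a system of difference constraints on the fixed stamps $s$, exit variables $t'_i$ and firing times $F_j$. Its *summary edges* are the constraints of $D_{\pi'}$ and the equalities $t'_u=s_u$ for stack entries $u$. Its other edges come from $\sigma$, are satisfied by $(t,f)$, and have integer weights. They are of three types:

- edges between firing times;
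- edges $t'_x\to F_j$ from upper bounds, with constant at most $U_x$;
- edges $F_j\to t'_y$ from lower bounds or from $t'_0\le F_1$, with constant at least $-L_y$.

The system is unsatisfiable. Merge the fixed stamps into $o$ and take a negative simple cycle. It uses an edge of $\sigma$, since $\pi'$ is feasible. It does not stay among the firing times, since $f$ satisfies those edges. Hence it alternates between *passages* and *stretches*. A passage leads from some $t'_x$ through firing times to some $t'_y$. A stretch is a possibly empty path of summary edges. At most one stretch visits $o$.

*Step 1: each passage gives a probe that $t$ passes.* Consider a passage from $t'_x$ to $t'_y$ of weight $(\lhd,c)$. Summing its edges gives $t_y-t_x\lhd c$. Its first edge gives $t_0-t_x\le U_x$, since $t_0$ is at most every firing time. Summing all its edges but the last gives $t_0-t_x\le c+L_y$, for the same reason.

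We may thus regard the negative cycle as alternating between stretches and probes passed by $t$.

*Step 2: reducing the number of probes.* If there are at least two probes, then some stretch avoids $o$. Say it lies between the probes $(x_1,y_1,\lhd_1,c_1)$ and $(x_2,y_2,\lhd_2,c_2)$. Its weight $(\lhd',w)$ has an integer constant, and every exit of $\pi'$ satisfies $t'_{x_2}-t'_{y_1}\lhd' w$.

Let $\lhd''$ be the symbol in $\{<,\le\}$ other than $\lhd'$. No exit of $\pi'$ satisfies $t'_{y_1}-t'_{x_2}\lhd''-w$. So if $t$ passes $(x_2,y_1,\lhd'',-w)$, this is the probe we want.

Otherwise $t$ fails the second or the third condition of this probe, since it satisfies the first.

- If it fails the third, then $t_{x_2}-t_{y_1}\lhd'w$. We add $t_{y_1}-t_{x_1}\lhd_1c_1$.
- If it fails the second, then $t_0-t_{x_2}>L_{y_1}-w$. With $t_0-t_{x_1}\le c_1+L_{y_1}$, this gives $t_{x_2}-t_{x_1}<c_1+w$.

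In both cases $t_{x_2}-t_{x_1}$ satisfies the bound $(\lhd_1,c_1)+(\lhd',w)$. Put $(\lhd,c)=(\lhd_1,c_1)+(\lhd',w)+(\lhd_2,c_2)$. Then $t_{y_2}-t_{x_1}\lhd c$ and $t_0-t_{x_1}\le U_{x_1}$, and
$$t_0-t_{x_1}=(t_0-t_{x_2})+(t_{x_2}-t_{x_1})\le(c_2+L_{y_2})+(c_1+w)=c+L_{y_2}.$$
So $t$ passes $(x_1,y_2,\lhd,c)$. We replace the two probes and the stretch by this probe, which leaves the weight of the cycle unchanged.

*Step 3: conclusion.* Repeating Step 2, we either find the required probe or reach a negative cycle with one probe $(x,y,\lhd,c)$ and one stretch. Such a cycle shows that no exit of $\pi'$ satisfies $t'_y-t'_x\lhd c$.

Finally, if $x$ and $y$ were both stack entries, every exit of $\pi'$ would have $t'_y-t'_x=t_y-t_x\lhd c$. This is impossible, since $\pi'$ has an exit. ∎

### 5.2 The test

Let $Y$ be a zone. We add variables $s_z,t_z$ for one stack entry, with $t_z=s_z\le s_0$. Let $D'$ be the canonical matrix of $D_{\pi'}$ extended in this way. Let $N$ be that of $D_\pi$, extended in this way and restricted to entry valuations in $Y$. If the system for $N$ is unsatisfiable, then $\pi\sqsubseteq_Y\pi'$. If only the one for $D'$ is, then $\pi\not\sqsubseteq_Y\pi'$. We now assume that both are satisfiable.

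Call $(x,y,\lhd)$ *live* if $U_x$ and $L_y$ are finite and $U_x+N(t_0,t_x)\ge0$. For each variable $j$ put
$$\widehat N(j)=\min\{L_y+N(t_0,j),\ (\lhd,0)+N(t_y,j)\}.$$
This depends on $y$ and $\lhd$ but not on $x$. Let $c^*=c^*(x,y,\lhd)$ be the least integer with $c^*+\widehat N(t_x)\ge0$. It exists because $N(t_0,t_x)\le0$.

**Lemma 11 (Criterion).** We have $\pi\not\sqsubseteq_Y\pi'$ iff one of the following holds, where $a,b$ range over $X_0\cup\{z\}$.

- **(T0)** $D'(s_b,s_a)<N(s_b,s_a)$ for some $a,b$.
- **(T1)** $(\lhd,c^*)+D'(t_y,t_x)<0$ for some live $(x,y,\lhd)$.
- **(T2)** For some live $(x,y,\lhd)$ and some $a,b$, the following holds with $c=c^*$:
$$D'(s_b,t_x)+(\lhd,c)+D'(t_y,s_a)\ <\ \min\begin{cases}N(s_b,s_a)\\ N(s_b,t_x)+U_x+N(t_0,s_a)\\ N(s_b,t_x)+c+\widehat N(s_a).\end{cases}\tag{4}$$

*Proof.* The probe in Lemma 10 mentions at most one stack entry. We may delete the other entries, or add an unused one. With Lemma 9, it follows that $\pi\not\sqsubseteq_Y\pi'$ iff there is a solution $(s,t)$ of $N$ such that

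1. $\pi'$ is not feasible from $s$, or
2. $t$ passes a probe $(x,y,\lhd,c)$ and no exit $t'$ of $\pi'$ from $s$ satisfies $t'_y-t'_x\lhd c$.

By (F2), the first case occurs iff (T0) holds. Assume that it does not occur.

The three constraints (3) are edges that all leave $t_x$. When we add them to $N$, a simple path or cycle uses at most one of them. Hence $N$ together with (3) is satisfiable iff $(x,y,\lhd)$ is live and $c\ge c^*$. In that case its canonical entry at $(s_b,s_a)$ is the right side of (4).

Next fix the entry stamps $s$ in $D'$ and add the edge $t_x\to t_y$ of weight $(\lhd,c)$. The result is unsatisfiable iff some negative simple cycle uses the new edge. As $D'$ is canonical, there are two possibilities. Either $(\lhd,c)+D'(t_y,t_x)<0$, or the cycle visits $o$ and $s_a-s_b$ violates the left side of (4), for some $a,b$. By (F2), some solution of $N$ and (3) commits this violation iff (4) holds.

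So the second case occurs iff (T1) or (T2) holds with some $c\ge c^*$ in place of $c^*$. Decreasing $c$ by one decreases the left sides by one, and the right sides by at most one. We may therefore take $c=c^*$. ∎

**Theorem 12.** For any LU-bounds, zone $Y$ and well-nested paths $\pi,\pi'$, the relation $\pi\sqsubseteq_Y\pi'$ can be decided from the summaries with $O(n^3\log n)$ arithmetic operations.

If all guards of $\mathcal A$ are LU-guards and $W\supseteq{\downarrow}Z$, then discarding $\pi$ when $\pi\sqsubseteq_W\pi'$ for some $\pi'\in P$ is a sound and finite pruning test.

*Proof.* Computing $N$ and $D'$ takes $O(n^3)$ operations. Computing all $c^*$ and $\widehat N$, and checking (T0) and (T1), takes $O(n^2)$.

For (T2), fix $b$, $y$ and $\lhd$, in $O(n^2)$ ways. Then (4) is a conjunction of three inequalities between bounds, of the form
$$A(a)+B(x)<A_i(a)+B_i(x),\qquad i=1,2,3.$$
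Group the indices $a$ by the kinds of their four bounds, and group the live $x$ in the same way. There are $O(1)$ groups. Within a pair of groups, each inequality is either constant or of the form $f_i(a)<g_i(x)$ with integer values.

It remains to decide whether some point $f(a)$ lies below some point $g(x)$ in all of at most three coordinates. Sweep the points by their first coordinate. Keep the points $f(a)$ seen so far in a balanced search tree ordered by second coordinate, with the minimum third coordinate stored in each subtree. Each $g(x)$ is then one query. This takes $O(n\log n)$ operations, and the total is $O(n^3\log n)$.

The pruning test is sound because paths of $\mathcal A$ are LU-continuations. It is finite because paths with equal profiles subsume each other, by Lemma 6. ∎

One may always take for $W$ the zone of all valuations. If $\preceq$ is equality and roots are extrapolated, the best choice $W=Z$ is a zone too. We next treat the best choice for the LU-simulation, which need not be convex. We also treat diagonal guards, by case splitting in the spirit of [7, 16].

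**Corollary 13.**

1. Suppose that all guards are LU-guards and that $\preceq$ is $\preceq_{LU}$. Then $\sqsubseteq_{{\downarrow}Z}$ is decidable with $O(n^5\log n)$ operations.
2. Let $\mathcal G$ be a set of diagonal atoms over $X$, each written as $x-y\lhd c$ with $c\in\mathbb Z$. Suppose that $U_x\ge c$ if $c\ge0$, and $L_y\ge-c$ if $c\le0$. If continuations in Definition 8 may also use $\mathcal G$, the resulting relation on a zone $Y$ is decidable with $O(2^{|\mathcal G|}n^3\log n)$ operations.

*Proof.* **1.** Suppose that $\pi\sigma$ is feasible from $(q,v,\chi)$ and $\pi'\sigma$ is not, where $v\preceq_{LU}\hat v\in Z$. By (F3), the infeasibility has a witness that depends on the values of at most two clocks $a,b$. Let $v^\circ$ agree with $v$ on $a,b$ and with $\hat v$ elsewhere. Then $v\preceq_{LU}v^\circ\preceq_{LU}\hat v$. So $\pi\sigma$ is still feasible from $(q,v^\circ,\chi)$, and $\pi'\sigma$ is still not.

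It thus suffices to consider valuations that are below a member of $Z$ and differ from it on at most two clocks. Choosing the two clocks, and an alternative of (2) for each, gives a zone by (F2). We apply Theorem 12 to these $O(n^2)$ zones.

**2.** Consider an atom $x-y\lhd c$ in a continuation $\sigma$, and the last earlier transition of $\sigma$ that resets $x$ or $y$. If this transition resets only $y$, the atom can be replaced by $x\lhd c$ in its guard. If it resets only $x$, the atom can be replaced by $-c\lhd y$ there. If it resets both, the atom is constant. Each replacement is an LU-guard or a constant. If there is no such transition, the atom can be checked at the start of $\sigma$.

So $\sigma$ is either never feasible, or feasible from the same configurations as some $e_H\sigma'$. Here $\sigma'$ is an LU-continuation, and $e_H$ is a nop without resets whose guard is a subset $H\subseteq\mathcal G$. Conversely, every $e_H\sigma'$ is an allowed continuation. It therefore suffices to test $\pi e_H\sqsubseteq_Y\pi'e_H$ for each $H$. ∎

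## 6 Complexity and comparisons

### 6.1 Size of the exploration

The following bounds do not depend on the number of distinct age constraints.

**Theorem 14.**

1. Let $\mathsf{ext}$ map every zone to the set of all valuations, let $\preceq$ be equality, and use the profile test. Then at most $(|Q|+1)|Q|K$ paths are stored, and the algorithm runs in time $|\mathcal A|^{O(1)}(nM)^{O(n)}$.
2. If all guards are LU-guards and the test of Theorem 12 is used, each root stores at most $|Q|(nM)^{O(n^2)}$ paths.

*Proof.* **1.** There are at most $|Q|+1$ roots. Each path added to $S_r(q')$ contributes a new $\approx$-class, which gives the count.

The number of rule instances is polynomial in $|\mathcal A|$ and this count. Each instance needs $O(K)$ operations on matrices of dimension $O(n)$. The $i$-th stored path has length at most $2^i$. Its matrix entries are weights of simple paths in its constraint graph, so they have $O(i+\log nM)$ bits. The running time is thus polynomial in $|\mathcal A|$ and $K$.

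**2.** Let $D$ be the canonical summary of $\pi$, extended with $z$. The *type* of $\pi$ records the kind of each entry of $D$. It also records how each finite entry, and each sum of two finite entries, compares with each integer in $[-2M-1,2M+1]$. We claim that paths of the same type subsume each other on all valuations.

By Lemmas 9 and 10, it suffices to consider one stack entry, and a continuation that is empty or is the transition of Lemma 9. Since guards are diagonal-free, we may replace initial clock values and ages above $M$ by $M+1$. The continuation adds to $D$ at most two edges, both leaving $t_x$, with constants in $[-M,M]$. A simple cycle uses at most one of them and visits $o$ at most once. So feasibility is decided by comparing entries, or sums of two entries, with reals of absolute value at most $2M+1$. The entries are integers, so the type determines these comparisons. This proves the claim.

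There are $\ell=(2n+4)^2$ entries, and the comparisons define $H=O(\ell^2M)$ hyperplanes in $\mathbb R^\ell$. Such an arrangement has at most $(2H+1)^\ell$ sign vectors. So there are at most $3^\ell(2H+1)^\ell=(nM)^{O(n^2)}$ types. ∎

### 6.2 Subsumption against equivalence

**Proposition 15.** On the automaton $\mathcal A_k$ of Example 1, which has size $O(\log k)$, the rules of [4] create at least $k+1$ roots for every simulation. The rules of Table 1, with $\preceq_{LU}$, create one root and store at most four paths.

*Proof.* The cycle $e_1e_2$ can be taken $k-j$ times from some valuation of $Z_j$, and more often from none. So $Z_0,\dots,Z_k$ are pairwise inequivalent under any simulation. By (1), for $j<k$, the cycle leads from a zone equivalent to $Z_j$ to a zone equivalent to $Z_{j+1}$. The only well-nested path from $q_0$ to $q_1$ is $e_1$, so its node is never pruned. By induction, the rules of [4] create a root equivalent to each $Z_j$.

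In Table 1, the only push from $r_0$ leads to $Z_1\preceq_{LU}Z_0$, so no other root is created. The only well-nested paths from $q_0$ are $\varepsilon$, $e_1$, $e_1e_2e_3$ and $e_1e_2e_1e_2e_3e_4$. ∎

### 6.3 Can the test be quadratic?

Without a stack, the best subsumption costs $O(n^2)$ operations [17]. The same bound in Theorem 12 would detect negative triangles in weighted graphs in quadratic time. That problem is subcubically equivalent to all-pairs shortest paths [20].

**Proposition 16.** Negative triangle detection in a tripartite graph with parts of size $m$ reduces, with $O(m^2)$ operations, to one instance of $\pi\sqsubseteq_Y\pi'$ with $4m$ clocks. The reduction also supplies the canonical matrices $N$ and $D'$.

*Proof.* After negating and shifting the weights, we have $m\times m$ matrices $A,B,C$ with entries in $\{0,\dots,w\}$ and a threshold $\tau\in\{0,\dots,3w\}$. We must decide whether $A(k,i)+B(j,k)+C(i,j)>\tau$ for some $i,j,k$.

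Put $G=4w$. Let $E(k,l)=(m+l-k)G+\tau$ if $k=l$, and $E(k,l)=(m+l-k)G+3w$ otherwise. This decreases in $k$ and increases in $l$.

Take clocks $a_i,b_i,x_i,y_i$ for $1\le i\le m$. Both paths consist of $2m$ nops that reset $x_1,\dots,x_m,y_1,\dots,y_m$ in this order.

- In $\pi$, the reset of $y_l$ has guard $\bigwedge_k x_k\ge E(k,l)$.
- In $\pi'$, the reset of $x_k$ has guard $\bigwedge_j b_j\le kG-B(j,k)$. The reset of $y_l$ has guard $\bigwedge_i a_i\ge(m+l)G+A(l,i)$.
- The zone $Y$ is given by $b_j\le w$ and $b_j-a_i\le C(i,j)$ for all $i,j$.
- The bounds, which concern only continuations, are $U_{x_k}=L_{y_l}=2mG$. All other clock and age bounds are $-\infty$.

Both paths are feasible from every $v\in Y$.

Along $\pi$, the least value of $t_{y_l}-t_{x_k}$ is $E(k,l)$. To attain it, reset $x_1,\dots,x_{k-1}$ immediately, wait $mG$, and reset $x_k,\dots,x_m$. Then reset each $y_{l'}$ exactly $E(k,l')$ after this instant, and stop. This exit passes the probe $(x_k,y_l,\le,E(k,l))$.

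Along $\pi'$ from $v$, the deadlines for the $x_k$ increase with $k$, and the earliest times for the $y_l$ increase with $l$. So the least value of $t_{y_l}-t_{x_k}$ is attained and equals
$$\mu_v(k,l)=\max\Bigl\{0,\ (m+l-k)G+\max_{i,j}\bigl(A(l,i)+B(j,k)+v(b_j)-v(a_i)\bigr)\Bigr\}.$$
Along both paths, the least value of $t_0-t_{x_k}$ is that of $t_{y_m}-t_{x_k}$.

By Lemmas 9 and 10, $\pi\not\sqsubseteq_Y\pi'$ iff $\mu_v(k,l)>E(k,l)$ for some $v\in Y$ and some $k,l$. The maximum of $v(b_j)-v(a_i)$ on $Y$ is $C(i,j)$. Hence the inequality never holds for $k\ne l$, and it holds for some $v$ and some $k=l$ iff the required triangle exists.

It remains to compute the matrices. Identify the entry and exit variables of each clock that is not reset. Apart from the edges given by guards and by $Y$, both constraint graphs have only the edges $t_0\to t_{y_m}\to\dots\to t_{x_1}\to s_0$ and the edges from $s_0$ to the other entry stamps, all of weight $0$. A path avoiding $s_0$ uses at most one edge given by a guard or by $Y$. By monotonicity in $k$ and $l$, the best such path between two vertices is found in constant time. The distances to and from $s_0$ then take $O(m^2)$ operations, and so do all entries. ∎

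## 7 Discussion and future work

Equivalence and strong finiteness are not needed for zone-based reachability in PDTA, once summaries record how exits depend on entries. The same information handles ages, so the stack need not be untimed. For diagonal-free automata, the best subsumption then has a polynomial test, as it does without a stack.

Some limits remain. The question about ages in [4] concerns practice. We remove the exponential translation, but the practical gain has to be measured by experiments. Summaries distinguish more paths than plain zones do, so we do not claim to store fewer nodes than [4] on every input. The costs in Section 5 count arithmetic operations, and the constants in a summary can grow with the length of the path. With diagonal guards our test is exponential in their number; a related test for timed automata is already NP-hard [15]. Diagonal atoms involving the age are handled only by the profile test, and we do not treat the nondeterministic clock assignments of [1].

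Two natural next steps are to remove the logarithmic factor from Theorem 12 and to apply $\sqsubseteq$ to Büchi emptiness.
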